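\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Index}{Index}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Levinson's theorem in the presence of resonances\\ from an ordinary Fredholm determinant}
\author{Claude}
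\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levinson's theorem for Schr\"odinger operators on
$\R^n$ with smooth compactly supported potential, for every $n$ and with
arbitrary eigenvalues and resonances at zero. The proof applies the argument
principle to a Fredholm determinant. Resonances enter through one exponent,
which is read off on the negative axis. The heat kernel coefficients enter
through a scaling argument for finitely many Born terms.
\end{abstract}

\section{Introduction}

In this paper we give a direct proof of the formula
\begin{equation}\label{eq:intro}
-N=\Index(W_-)=\frac1{2\pi i}\int_0^\infty\big(\Tr(S(\lambda)^*S'(\lambda))
-p_n(\lambda)\big)\d\lambda-\beta_n(V)+N_{res}
\end{equation}
for $H=-\Delta+V$ with real $V\in C_c^\infty(\R^n)$, which is the main theorem
of Alexander \cite[Theorem 5.10]{A}. Here $N$ counts the eigenvalues of $H$,
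$W_-$ is the wave operator and $S$ is the scattering matrix. The terms $p_n$ and
$\beta_n(V)$ are built from heat kernel coefficients, and $N_{res}$ accounts for
resonances at zero. For $n=1$ the sign of $N_{res}$ printed in \cite{A} has to be
reversed, see Remark \ref{rmk:compare}.

The formula goes back to Levinson \cite{L}. It was established for $n=3$ by
Boll\'e and Osborn \cite{BO} and Newton \cite{N}, for $n=2$ by Boll\'e, Gesztesy
and Danneels \cite{BGD}, for odd $n$ by Guillop\'e \cite{G}, and in the remaining
dimensions by Jia, Nicoleau and Wang \cite{JNW}. There are two difficulties. At
zero energy, the usual tool is a case-by-case expansion of $(H-z)^{-1}$, as in
\cite{BGD,JN,JNW}. At high energy, one needs the asymptotics of the scattering
phase \cite{CdV,G,P,R}.

The proof in \cite{A} combines such results with structure theorems for $W_-$, a
pseudodifferential expansion, regularised determinants and an index pairing. The
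later proof by spectral flow of Alexander and Rennie \cite{AR} quotes the
behaviour at both ends of the spectrum from \cite{A}. Alexander, Carey, Levitina
and Rennie \cite{ACLR} recast the formula as the spectral flow of $S$, using the
known low-energy limits of $S$.

We use none of these results. From scattering theory we need only asymptotic
completeness, the stationary formula for $S$ and Agmon's bound for the free
resolvent (Theorem \ref{thm:standard}). Three observations keep the proof short.
\begin{enumerate}
\item The short-time part of $(-\Delta-z)^{-1}=\int_0^\infty e^{t(z+\Delta)}\d t$
is small and entire in $z$. Dividing it out leaves an ordinary Fredholm
determinant $D$ in every dimension.
\item At $z=-\kappa^2\to0$ we have $D\sim C\kappa^\alpha(\log\kappa)^d$ for
general reasons, and only $\alpha$ matters. It is therefore enough to estimate
$D$ for real $\kappa$, and only up to logarithms. For this a two-sided bound on
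one quadratic form suffices.
\item Each Born term is the inverse Laplace transform of a term of the heat
trace. Rescaling that integral gives the high-energy expansion, its derivative
and its coefficients together.
\end{enumerate}

Several ingredients are classical. Applying the argument principle to a
perturbation determinant is the traditional route to Levinson's theorem, see
\cite{N} and \cite[Section 3]{Y1}. Reduction to the kernel of the
Birman--Schwinger operator, with its rank-one singularity split off, is the
method of \cite{KS,BGD,JN}. Convergent series in $\kappa$ and $\log\kappa$ are
familiar for resolvents, see \cite{CD}. Closest in spirit to the second
observation is Carron \cite{C}, who relates the jump of the spectral shift
function at zero to the decay of zero-energy solutions. The Fourier
representation of the heat trace in Lemma \ref{lem:heat} is of the kind used in
\cite{CdV,BS,SZ}.

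Section \ref{sec:prelim} sets up notation and introduces $D$. Section
\ref{sec:low} treats low energies and Section \ref{sec:high} treats high
energies. In Section \ref{sec:lev} we prove \eqref{eq:intro} and deduce the value
of the spectral shift function at zero.

\section{Preliminaries from scattering theory}\label{sec:prelim}

Fix $n\ge1$ and a real $V\in C_c^\infty(\R^n)$. Let $H_0=-\Delta$, $H=H_0+V$ and
$R_0(z)=(H_0-z)^{-1}$. We write $\|\cdot\|_1$ for the trace norm of an operator,
and use the basic properties of Fredholm determinants \cite[Chapter 3]{S}. Put
$v=|V|^{1/2}$, let $U=1$ where $V\ge0$ and $U=-1$ elsewhere, and put $u=Uv$.
Define
\[
A(z)=uR_0(z)v,\qquad A_\pm(\lambda)=A(\lambda\pm i0)\quad(\lambda>0).
\]
We always write $z=-\kappa^2$ with $\Re\kappa\ge0$, so that $\lambda\pm i0$
corresponds to $\kappa=\mp i\sqrt\lambda$. Let
$Z(\lambda):L^2(\R^n)\to L^2(\Sf^{n-1})$ be the Hilbert--Schmidt operator with
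kernel
$2^{-1/2}(2\pi)^{-n/2}\lambda^{(n-2)/4}e^{-i\sqrt\lambda\,\omega\cdot x}v(x)$.

The first two of the following standard facts are in \cite[Chapters 1 and 6]{Y2},
and the third is in \cite[Appendix A]{Ag}.

\begin{thm}\label{thm:standard}
\begin{enumerate}
\item[(i)] $H$ has no positive eigenvalues. The wave operators $W_\pm$ are
isometries onto the orthogonal complement of the eigenvectors of $H$.
\item[(ii)] For $\lambda>0$ the operators $1+A_\pm(\lambda)$ are invertible, and
the unitary scattering matrix is
$S(\lambda)=1-2\pi i\,Z(\lambda)(1+A_+(\lambda))^{-1}UZ(\lambda)^*$.
\item[(iii)] If $\chi$ is the indicator function of a ball, then
$\|\chi R_0(z)\chi\|\le C|z|^{-1/2}$ and $\|\chi\partial_jR_0(z)\chi\|\le C$ for
$|z|\ge1$, $z\notin[0,\infty)$.
\end{enumerate}
\end{thm}

The Fourier transform gives
$2zR_0'(z)=(n-2)R_0(z)+\sum_j[x_j,\partial_jR_0(z)]$. So (iii) implies
\begin{equation}\label{eq:agmon}
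\|A(z)\|\le C|z|^{-1/2},\qquad \|A'(z)\|\le C|z|^{-1}\qquad(|z|\ge1).
\end{equation}

\begin{defn}\label{def:res}
Let $N$ be the number of eigenvalues of $H$ with multiplicity, and let
$N_0=\dim\ker H$. Consider the solutions of $H\psi=0$ that are bounded if $n=1$,
and that tend to zero at infinity if $n\ge2$. The number of \emph{resonances}
$\nu$ is the dimension of this space modulo the $L^2$ solutions. For $n=2$ these
are the $p$-resonances. We put
\[
N_{res}=\begin{cases}(\nu-1)/2,&n=1,\\ \nu,&n=2,4,\\ \nu/2,&n=3,\\ 0,&n\ge5.\end{cases}
\]
\end{defn}

We will see that $N$ and $\nu$ are finite, and that $\nu\le1$ if $n=1,3$.

\subsection{The free resolvent}

Let $J(z)$ be the average over $\omega\in\Sf^{n-1}$ of the rank-one operators
with kernels $u(x)e^{i\sqrt z\,\omega\cdot(x-y)}v(y)$. It is even in $\sqrt z$,
hence entire in $z$ in trace norm, and $J(0)$ has rank at most one. For
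$\lambda>0$ we have $\|J(\lambda)\|_1\le C$ and
$\|J'(\lambda)\|_1\le C\lambda^{-1/2}$. The spectral density of $H_0$,
multiplied by $u$ on the left and $v$ on the right, is
\begin{equation}\label{eq:stone}
\frac{A_+(\lambda)-A_-(\lambda)}{2\pi i}=UZ(\lambda)^*Z(\lambda)
=c_n\lambda^{\frac n2-1}J(\lambda),\qquad
c_n=\frac{(4\pi)^{-n/2}}{\Gamma(n/2)}.
\end{equation}
Put $K(t)=ue^{-tH_0}v$, so that $A(z)=\int_0^\infty e^{tz}K(t)\d t$ for
$\Re z<0$. For $\tau>0$ define the entire function
\[
E(z)=\int_0^\tau e^{tz}K(t)\d t .
\]

\begin{lemma}\label{lem:split}
There is an entire trace-class valued function $Y$ such that
\[
A(z)=E(z)+Y(z)+g(\kappa)J(z).
\]
Here $g(\kappa)$ is a real multiple of $\kappa^{n-2}$ for odd $n$ and of
$\kappa^{n-2}\log\kappa$ for even $n$. For $n=1,2,3$ it equals
$\frac1{2\kappa}$, $-\frac{\log\kappa}{2\pi}$, $-\frac\kappa{4\pi}$ respectively.
\end{lemma}

\begin{proof}
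By the spectral theorem,
\[
A(z)-E(z)=c_n\int_0^\infty\frac{e^{\tau(z-\mu)}}{\mu-z}J(\mu)\mu^{\frac n2-1}\d\mu .
\]
Write $J(\mu)=(J(\mu)-J(z))+J(z)$. The first part contributes an entire
trace-class valued function. For $\Re z<0$ the second contributes
$(4\pi)^{-n/2}I_{n/2}(z)J(z)$, where
$I_\sigma(z)=\int_\tau^\infty e^{tz}t^{-\sigma}\d t$. Modulo entire functions we
have $I_{1/2}=\sqrt\pi/\kappa$ and $I_1=-2\log\kappa$, and integration by parts
gives $I_{\sigma+1}=zI_\sigma/\sigma$. This determines $g$.
\end{proof}

In particular, $A$ continues holomorphically to $|\arg\kappa|<\pi$.

\subsection{The determinant and the scattering matrix}

By \eqref{eq:agmon} there is $\Lambda_0\ge1$ with $\|A(z)\|\le\frac12$ for
$|z|\ge\Lambda_0$. Fix $\Lambda\ge\Lambda_0$ and choose $\tau$ with
$\tau e^{\tau\Lambda}\|V\|_\infty\le\frac12$. Then $\|E(z)\|\le\frac12$ for
$|z|\le\Lambda$. By Lemma \ref{lem:split} we may define
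\[
D(z)=\Det\big((1+E(z))^{-1}(1+A(z))\big),\qquad D_\pm(\lambda)=D(\lambda\pm i0).
\]
This function is holomorphic in $\kappa$ near the set $0<|z|\le\Lambda$,
$\Re\kappa\ge0$.

Theorem \ref{thm:standard}(ii) shows that $D_\pm\neq0$ and that $S$ is smooth in
trace norm. Together with \eqref{eq:stone} and $\Det(1+XX')=\Det(1+X'X)$, it
gives $\Det S=\Det((1+A_+)^{-1}(1+A_-))=D_-/D_+$. Hence
\begin{equation}\label{eq:delay}
\Tr(S^*S')=D_-'/D_--D_+'/D_+\qquad\text{on }(0,\Lambda].
\end{equation}

The next lemma measures how fast a determinant vanishes.

\begin{lemma}\label{lem:schur}
Let $T_s$ be bounded self-adjoint operators and $B_s$ bounded operators. As
$s\downarrow0$, suppose that $T_s\to T$ and $B_s\to B$ in norm, that $B$ is
invertible, and that $T_s-B_s$ converges in trace norm. Put $\cN=\ker T$,
$\delta_s=T-T_s$ and $q_s(w)=\langle w,\delta_sw\rangle$ for $w\in\cN$. If $q_s$
is positive definite and $\|\delta_sw\|^2=o(q_s(w))$ uniformly on $\cN$, then
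\[
\Det(B_s^{-1}T_s)=(C+o(1))\det q_s\qquad\text{with }C\ne0 .
\]
\end{lemma}

\begin{proof}
The operator $T$ is self-adjoint and Fredholm. So the orthogonal projection $\Pi$
onto $\cN$ has finite rank, $T+\Pi$ is invertible, and $X=(T_s+\Pi)^{-1}$ stays
bounded. We have
\[
\Det(B_s^{-1}T_s)=\Det\big(B_s^{-1}(T_s+\Pi)\big)\,{\det}_{\cN}(\Pi-\Pi X\Pi),
\]
and the first factor has a non-zero limit. Since $T\Pi=\Pi T=0$, we have
$X\Pi=\Pi+X\delta_s\Pi$ and $\Pi X=\Pi+\Pi\delta_sX$. Therefore
$\Pi X\Pi-\Pi=Q+\Pi\delta_sX\delta_s\Pi$, where $Q=\Pi\delta_s\Pi$. By hypothesis
$\|\delta_sQ^{-1/2}\|\to0$ on $\cN$, so this operator is
$Q^{1/2}(1+o(1))Q^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:zeros}
The zeros of $D$ in $\{|z|\le\Lambda\}\setminus[0,\infty)$ are exactly the
negative eigenvalues of $H$, with the same multiplicities.
\end{lemma}

\begin{proof}
For $z\notin[0,\infty)$, the map $f\mapsto\psi=R_0(z)vf$ is an isomorphism from
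$\ker(1+A(z))$ onto $\ker(H-z)$, with inverse $f=-u\psi$. This identifies the
zeros, and shows that there are no eigenvalues with $|z|\ge\Lambda$. At an
eigenvalue $z<0$, apply Lemma \ref{lem:schur} to $T_s=U+vR_0(z-s)v$ and
$B_s=U(1+E(z-s))$. Here $\|\delta_s\|=O(s)$ and
$q_s(f)=s\|\psi\|^2+O(s^2)\|f\|^2$. So $D(z-s)$ vanishes to order
$\dim\ker(H-z)$.
\end{proof}

\section{Low-energy behaviour of the determinant}\label{sec:low}

We first find the general shape of $D$ near zero. In this section we regard $D$
as a function of $\kappa$.

\begin{lemma}\label{lem:shape}
There are integers $\alpha$ and $d$ such that, as $\kappa\to0$ with
$\Re\kappa\ge0$,
\[
D=(C+o(1))\kappa^\alpha(\log\kappa)^d\quad(C\neq0),\qquad
\frac{\kappa\,\partial_\kappa D}{D}=\alpha+\frac d{\log\kappa}+O(|\log\kappa|^{-2}).
\]
\end{lemma}

\begin{proof}
In Lemma \ref{lem:split} write $gJ(z)=gJ(0)+gz\tilde J(z)$ with $\tilde J$
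entire. A determinant is an affine function of the coefficient of a rank-one
operator. Hence $D=F_0(z,gz)+gF_1(z,gz)$, with $F_0,F_1$ holomorphic near
$0\in\C^2$. Now $z$, $gz$ and $\kappa g$ are polynomials in $\kappa$ and
$\kappa\log\kappa$, and the first two have no constant term. So
\[
\kappa D=F(\kappa,\kappa\log\kappa)
\]
with $F$ holomorphic near $0\in\C^2$, and $F\not\equiv0$ by Lemma
\ref{lem:zeros}. Let $\alpha+1$ be the degree of the lowest non-zero homogeneous
part of $F$. Then
\[
D=\kappa^\alpha Q(\log\kappa)\big(1+O(|\kappa|^{1/2})\big)\qquad(|\arg\kappa|<\pi)
\]
for a non-zero polynomial $Q$, of degree $d$ say. By Cauchy's estimate,
$\kappa\partial_\kappa$ of the error term is also $O(|\kappa|^{1/2})$ for
$\Re\kappa\ge0$. Both claims follow.
\end{proof}

To compute $\alpha$ we may take $\kappa>0$. By Lemma \ref{lem:split},
\begin{equation}\label{eq:M}
vR_0(-\kappa^2)v=M+g(\kappa)\langle v,\cdot\rangle v+r(\kappa),\qquad
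\|r(\kappa)\|=O(\kappa^2+\kappa^2|g(\kappa)|),
\end{equation}
with $M$ independent of $\kappa$. The convolution kernel of $R_0(-\kappa^2)$,
minus $g(\kappa)$, converges in $L^1_{loc}$ to the classical fundamental solution
$G$ of $-\Delta$. This is $-|x|/2$ for $n=1$, it is
$-\frac1{2\pi}\log|x|+\mathrm{const}$ for $n=2$, and it is a multiple of
$|x|^{2-n}$ for $n\ge3$. Thus $Mf=v\,(G*(vf))$.

If $n\ge3$, put $T_\kappa=U+vR_0(-\kappa^2)v$ and $B_\kappa=U(1+E(-\kappa^2))$. If
$n\le2$, then $g\to+\infty$, and we remove this divergence by working on
$L^2(\R^n)\oplus\C$ with
\[
T_\kappa=\begin{pmatrix}U+M+r(\kappa)&v\\ \langle v,\cdot\rangle&-1/g(\kappa)\end{pmatrix},
\qquad
B_\kappa=\begin{pmatrix}U(1+E(-\kappa^2))&0\\0&1\end{pmatrix}.
\]
In both cases Lemma \ref{lem:split} gives the convergence required in Lemma
\ref{lem:schur}. With $T=\lim T_\kappa$ and $\delta_\kappa=T-T_\kappa$, we have
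\begin{equation}\label{eq:delta}
\begin{aligned}
\Det(B_\kappa^{-1}T_\kappa)&=D,&\quad\delta_\kappa&=-g\langle v,\cdot\rangle v-r&&(n\ge3),\\
\Det(B_\kappa^{-1}T_\kappa)&=-D/g,&\delta_\kappa&=(-r)\oplus g^{-1}&&(n\le2).
\end{aligned}
\end{equation}
The second determinant is found by taking the Schur complement of the entry
$-1/g$.

We write elements of $\cN=\ker T$ as $w=(f,c)$, where $c=0$ if $n\ge3$, and put
\[
\rho=vf,\qquad\psi=G*\rho+c .
\]
The equation $Tw=0$ says that $f=-u\psi$ and, if $n\le2$, that $\int\rho=0$.
Define a linear functional $m$ on $\cN$ by
\[
m=\psi(+\infty)\ \ (n=1),\qquad m=c\ \ (n=2),\qquad m=\textstyle\int\rho\ \ (n=3),
\qquad m=0\ \ (n\ge4).
\]
Let $d_0=\dim\ker m$ and $d_1=\dim\cN-d_0\in\{0,1\}$.

\begin{lemma}\label{lem:kernel}
The map $w\mapsto\psi$ is an isomorphism from $\cN$ onto the space $\cE$ of
bounded solutions of $H\psi=0$ which, if $n\ge3$, tend to zero at infinity.
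Moreover:
\begin{itemize}
\item if $n=1,3$, then $d_0=N_0$ and $d_1=\nu$, and $d_0=0$ when $n=1$;
\item if $n=2,4$, then $d_0=N_0+\nu$;
\item if $n\ge5$, then $d_0=N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $w\in\cN$, then $-\Delta\psi=\rho=-V\psi$, so $\psi$ is a smooth solution, and
it determines $w$. If $n=1$, it is constant on each side of the support of $V$.
Otherwise, expanding $G*\rho$ at infinity gives
\begin{equation}\label{eq:far}
\psi=\begin{cases}m+O(|x|^{-1}),&n=2,\\ m/(4\pi|x|)+O(|x|^{-2}),&n=3,\\
O(|x|^{2-n}),&n\ge4.\end{cases}
\end{equation}
So $\psi\in\cE$.

Conversely, let $\psi\in\cE$, $f=-u\psi$ and $\rho=vf=-\Delta\psi$. If $n\le2$,
the spherical means of $\psi$ are bounded, so its flux through large spheres is
zero and $\int\rho=0$. In all dimensions, then, $\psi-G*\rho$ is bounded and
harmonic. It is thus a constant $c$, with $c=0$ if $n\ge3$, and $(f,c)\in\cN$.

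An $L^2$ solution is harmonic near infinity. It therefore tends to zero by the
mean value property, and lies in $\cE$. For $n\ge2$ the dimensions now follow
from \eqref{eq:far}. For $n=1$, uniqueness for ordinary differential equations
shows that $m$ is injective and that $N_0=0$.
\end{proof}

\begin{prop}\label{prop:alpha}
We have $\alpha=2(N_0+N_{res})$.
\end{prop}

\begin{proof}
Put $\gamma=1/|\log\kappa|$ if $n=2$, and $\gamma=\kappa$ otherwise. We claim
that, for small $\kappa>0$ and all $w\in\cN$,
\begin{gather}
\|\delta_\kappa w\|\lesssim\gamma|m|+\kappa^2|\log\kappa|\,\|w\|,\label{eq:one}\\
\gamma|m|^2+\kappa^2\|w\|^2\ \lesssim\ q_\kappa(w)\ \lesssim\
\gamma|m|^2+\kappa^2|\log\kappa|\,\|w\|^2,\label{eq:two}
\end{gather}
where $q_\kappa(w)=\langle w,\delta_\kappa w\rangle$ and the implied constants do
not depend on $\kappa$ or $w$. The two upper bounds are immediate from
\eqref{eq:M} and \eqref{eq:delta}. For $n=1$ we use here that
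$\|w\|\lesssim|m|$, since $m$ is injective.

For the lower bound, recall that $\int\rho=0$ if $n\le2$. So in every dimension
Plancherel's theorem gives
\[
q_\kappa(w)=\int_{\R^n}|\hat\rho(\eta)|^2
\Big(\frac1{|\eta|^2}-\frac1{|\eta|^2+\kappa^2}\Big)\d\eta+\frac{|c|^2}{g(\kappa)}
\ \ge\ \kappa^2\Big(\int_{\R^n}\frac{|\hat\rho(\eta)|^2}{|\eta|^2(|\eta|^2+1)}\d\eta+|c|^2\Big).
\]
The last bracket is a positive definite form on the finite-dimensional space
$\cN$, so $q_\kappa(w)\gtrsim\kappa^2\|w\|^2$. It remains to show that
$q_\kappa(w)\gtrsim\gamma|m|^2$ for $n\le3$.
\begin{itemize}
\item If $n=3$, then \eqref{eq:delta} gives
$\frac\kappa{4\pi}|m|^2=q_\kappa(w)+O(\kappa^2)\|w\|^2\lesssim q_\kappa(w)$.
\item If $n=2$, then $q_\kappa(w)\ge|c|^2/g=2\pi\gamma|m|^2$.
\item If $n=1$, then substituting $\eta=\kappa s$ shows that
$q_\kappa(w)/\kappa\to\frac12|\int y\rho(y)\d y|^2+2|c|^2$. This limit is at
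least $|m|^2$, since $m=c+\frac12\int y\rho(y)\d y$, and $\dim\cN\le1$.
\end{itemize}
This proves the claim.

By \eqref{eq:one} and \eqref{eq:two}, $\|\delta_\kappa w\|^2=o(q_\kappa(w))$
uniformly on $\cN$, so Lemma \ref{lem:schur} applies. The determinant is monotone
on positive forms, so \eqref{eq:two} also gives
\[
\gamma^{d_1}\kappa^{2d_0}\lesssim\det q_\kappa\lesssim
\gamma^{d_1}\kappa^{2d_0}|\log\kappa|^{d_0}.
\]
Now $\alpha=\lim\log|D|/\log\kappa$, and logarithmic factors do not affect this
limit. By \eqref{eq:delta}, $\alpha$ equals $d_1-1$ if $n=1$, equals $2d_0+d_1$
if $n=3$, and equals $2d_0$ otherwise. Lemma \ref{lem:kernel} completes the
proof.
\end{proof}

\section{High-energy behaviour of the Born series}\label{sec:high}

Define the Born terms and their sum by
\[
b_\ell(\lambda)=\frac1{2\pi i}\Tr\big(A_+(\lambda)^\ell-A_-(\lambda)^\ell\big),\qquad
\theta(\lambda)=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}\ell\,b_\ell(\lambda).
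\]
The series converges for $\lambda\ge\Lambda_0$, because
$\|A_+^\ell-A_-^\ell\|_1\le\ell\,2^{1-\ell}\|A_+-A_-\|_1$. We compare $b_\ell$
with
\[
\varphi_\ell(t)=\int_{s_1+\dots+s_\ell=t}\Tr\big(K(s_1)\cdots K(s_\ell)\big)
\d s_1\cdots\mathrm{d}s_{\ell-1}\qquad(s_j>0).
\]
Since $\|K(s)\|\le\|V\|_\infty$ and $\|K(s)\|_1=(4\pi s)^{-n/2}\int|V|$, we have
\begin{equation}\label{eq:K}
\|K(s_1)\cdots K(s_\ell)\|_1\le C^\ell(\max_js_j)^{-n/2}.
\end{equation}

\begin{lemma}\label{lem:heat}
For $\ell\ge1$ and $k\ge0$ we have
$(-\partial_t)^k\varphi_\ell(t)=t^{\ell-1-\frac n2-k}h_{\ell,k}(t)$. The function
$h_{\ell,k}$ is holomorphic for $\Re t>0$, and it and all its derivatives are
bounded and continuous for $\Re t\ge0$.
\end{lemma}

\begin{proof}
Let $\tilde V(\eta)=(2\pi)^{-n}\int V(x)e^{-i\eta\cdot x}\d x$. Inserting the
Fourier representation of the heat kernel gives
\[
\Tr\big(K(ts_1)\cdots K(ts_\ell)\big)=\int_{\R^{n\ell}}\prod_{j=1}^\ell
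\tilde V(\eta_{j-1}-\eta_j)\,e^{-ts_j|\eta_j|^2}\d\eta,\qquad\eta_0=\eta_\ell .
\]
Let $s$ lie in the simplex $\Sigma=\{s_j>0,\ \sum s_j=1\}$. Put
$\zeta_j=\eta_j-\eta_\ell$ and perform the Gaussian integral over $\eta_\ell$.
This proves the case $k=0$, with
\begin{equation}\label{eq:h}
h_{\ell,0}(t)=\pi^{n/2}\int_\Sigma\int_{\R^{n(\ell-1)}}\Phi(\zeta)\,e^{-tQ_s(\zeta)}\d\zeta\d s .
\end{equation}
Here $\Phi(\zeta)=\prod_j\tilde V(\zeta_{j-1}-\zeta_j)$ is a Schwartz function and
$Q_s(\zeta)=\sum_js_j|\zeta_j|^2-|\sum_js_j\zeta_j|^2$ satisfies
$0\le Q_s(\zeta)\le|\zeta|^2$. For $\ell=1$ there are no integrations and
$h_{1,0}$ is constant.

Any function of the form \eqref{eq:h} with $\Phi$ Schwartz has the stated
properties. This class is preserved by $t\partial_t$. Indeed,
$t\partial_te^{-tQ_s}=\frac12\zeta\cdot\nabla e^{-tQ_s}$, so $t\partial_t$
replaces $\Phi$ by $-\frac12\operatorname{div}(\zeta\Phi)$. The lemma follows by
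induction from
\begin{equation}\label{eq:rec}
h_{\ell,k+1}=\big(\tfrac n2+1-\ell+k-t\partial_t\big)h_{\ell,k}.
\end{equation}
\end{proof}

Duhamel's formula and the Dyson series give
\[
\Tr(e^{-tH}-e^{-tH_0})=-t\int_0^1\Tr\big(ue^{-t(H_0+\mu V)}v\big)\d\mu
=\sum_{\ell\ge1}\frac{(-1)^\ell}\ell\,t\,\varphi_\ell(t).
\]
By \eqref{eq:K} the series converges in trace norm, and
$|t\varphi_\ell(t)|\le C^\ell\ell^{n/2}t^{\ell-n/2}/(\ell-1)!$. Taylor expanding
each $h_{\ell,0}$, we obtain the heat expansion as $t\downarrow0$,
\begin{equation}\label{eq:aj}
\Tr(e^{-tH}-e^{-tH_0})\sim\sum_{p\ge1}a_p\,t^{p-\frac n2},\qquad
a_p=\sum_{\ell+j=p}\frac{(-1)^\ell}\ell\,\frac{h_{\ell,0}^{(j)}(0)}{j!}.
\end{equation}

\begin{defn}\label{def:P}
As in \cite{A}, put
\[
P_n(\lambda)=2\pi i\sum_{1\le p\le n/2}\frac{a_p\,\lambda^{\frac n2-p}}{\Gamma(\frac n2-p+1)},
\qquad p_n=P_n',\qquad\beta_n(V)=\frac{P_n(0)}{2\pi i}.
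\]
Thus $\beta_n(V)=a_{n/2}$ for even $n$ and $\beta_n(V)=0$ for odd $n$.
\end{defn}

\begin{lemma}\label{lem:born}
We have $b_\ell(\lambda)=\lambda^{\frac n2-\ell}F_\ell(1/\lambda)$, where
$F_\ell\in C^\infty([0,\infty))$ and
\[
F_\ell^{(j)}(0)=\frac{h_{\ell,0}^{(j)}(0)}{\Gamma(\frac n2+1-\ell-j)}.
\]
\end{lemma}

\begin{proof}
In this proof $\tau>0$ is arbitrary. For $\Re z<0$,
\[
\Tr\big(A(z)^\ell-E(z)^\ell\big)=\int_{\max s_j>\tau}e^{z(s_1+\dots+s_\ell)}
\Tr\big(K(s_1)\cdots K(s_\ell)\big)\d s_1\cdots\mathrm{d}s_\ell .
\]
Enlarging the domain to $\{\sum s_j>\tau\}$ adds a bounded region on which
\eqref{eq:K} is bounded. It therefore changes the integral by an entire function.
After $k$ integrations by parts we obtain
\[
z^k\Tr\big(A(z)^\ell-E(z)^\ell\big)=\int_\tau^\infty e^{tz}\,t^{\ell-1-\frac n2-k}
h_{\ell,k}(t)\d t+\text{an entire function of }z.
\]
Take $k>\ell$, so that the factor multiplying $e^{tz}$ is $O(|t|^{-2})$ for
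$\Re t\ge\tau$. If $\pm\Im z>0$, we may turn the contour into the half-line from
$\tau$ to $\tau\pm i\infty$. The new integral is holomorphic in the whole
half-plane $\pm\Im z>0$ and continuous up to the real axis. Subtract the
boundary values at $\lambda\pm i0$. All entire terms cancel, as does $E^\ell$,
and we are left with
\[
\lambda^kb_\ell(\lambda)=\frac1{2\pi i}\int_{\tau-i\infty}^{\tau+i\infty}
e^{t\lambda}\,t^{\ell-1-\frac n2-k}h_{\ell,k}(t)\d t .
\]
Choosing $\tau=1/\lambda$ and rescaling $t$ gives
$b_\ell(\lambda)=\lambda^{\frac n2-\ell}F_\ell(1/\lambda)$ with
\[
F_\ell(y)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^t\,t^{\ell-1-\frac n2-k}h_{\ell,k}(yt)\d t .
\]
By Lemma \ref{lem:heat}, this may be differentiated $j$ times under the integral
on $[0,\infty)$ whenever $k>\ell+j$. Since $k$ is arbitrary, $F_\ell$ is smooth.

Put $\sigma=\frac n2+1-\ell-j$. Hankel's formula
$\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^tt^{-x}\d t=1/\Gamma(x)$ gives
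$F_\ell^{(j)}(0)=h_{\ell,k}^{(j)}(0)/\Gamma(\sigma+k)$. Finally, \eqref{eq:rec}
gives
$h_{\ell,k}^{(j)}(0)=\sigma(\sigma+1)\cdots(\sigma+k-1)\,h_{\ell,0}^{(j)}(0)$.
\end{proof}

\begin{prop}\label{prop:high}
The function $\mathcal R=\theta+\frac1{2\pi i}P_n$ satisfies
$\mathcal R(\lambda)=O(\lambda^{-1/2})$ and
$\mathcal R'(\lambda)=O(\lambda^{-3/2})$ as $\lambda\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:stone},
$b_\ell=c_n\lambda^{\frac n2-1}\sum_{j=0}^{\ell-1}\Tr(A_+^jJA_-^{\ell-1-j})$. So
\eqref{eq:agmon} and the bounds on $J$ and $J'$ give
\[
|b_\ell(\lambda)|\le C^\ell\lambda^{(n-1-\ell)/2},\qquad
|b_\ell'(\lambda)|\le C^\ell\lambda^{(n-2-\ell)/2}\qquad(\lambda\ge1).
\]
Hence the terms with $\ell>n$ contribute $O(\lambda^{-1})$ to $\theta$ and
$O(\lambda^{-3/2})$ to $\theta'$.

For $\ell\le n$, Taylor expand $F_\ell$ in Lemma \ref{lem:born} and keep the
non-negative powers of $\lambda$. By \eqref{eq:aj}, their total contribution to
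$\theta$ is $-\frac1{2\pi i}P_n$. Each remainder is $\lambda^{-x}$ times a smooth
function of $1/\lambda\in[0,\infty)$, with $x\ge\frac12$, and so obeys the stated
bounds.
\end{proof}

\section{Levinson's theorem and the spectral shift function}\label{sec:lev}

We first prove an exact identity at finite energy.

\begin{prop}\label{prop:finite}
The number $N$ is finite. For every $\Lambda\ge\Lambda_0$, the function
$\Tr(S^*S')$ is integrable on $(0,\Lambda)$ and
\begin{equation}\label{eq:finite}
\frac1{2\pi i}\int_0^\Lambda\Tr\big(S(\lambda)^*S'(\lambda)\big)\d\lambda
=-N-N_{res}-\theta(\Lambda).
\end{equation}
\end{prop}

\begin{proof}
Insert Lemma \ref{lem:shape}, at $\kappa=\pm i\sqrt\lambda$, into
\eqref{eq:delay}. The terms $\alpha$ cancel, and the two values of $1/\log\kappa$
differ by $O(|\log\lambda|^{-2})$. So
$\Tr(S^*S')=O(\lambda^{-1}|\log\lambda|^{-2})$ as $\lambda\to0$, which is
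integrable.

By Lemma \ref{lem:shape}, $D$ has no zeros near the origin. Hence $N<\infty$ by
Lemmas \ref{lem:zeros} and \ref{lem:kernel}. For small $\eps$, apply the argument
principle to $D$ on $\{\eps<|z|<\Lambda\}\setminus[0,\infty)$. By Lemma
\ref{lem:zeros} and \eqref{eq:delay},
\[
2\pi i\,(N-N_0)=-\int_\eps^\Lambda\Tr(S^*S')\d\lambda
+\int_{|z|=\Lambda}\frac{\mathrm dD}D-\int_{|z|=\eps}\frac{\mathrm dD}D,
\]
where both circles run anticlockwise from the upper edge of the cut to the lower
edge.

On the small circle $\arg\kappa$ increases by $\pi$. By Lemma \ref{lem:shape} and
Proposition \ref{prop:alpha}, the last integral tends to
$\pi i\alpha=2\pi i(N_0+N_{res})$ as $\eps\to0$.

On the large circle $\|A\|,\|E\|\le\frac12$. Put $A_s=E+s(A-E)$ for $s\in[0,1]$.
The Neumann series gives
\[
\partial_s\log\Det\big((1+E)^{-1}(1+A_s)\big)=\Tr\big((1+A_s)^{-1}(A-E)\big)
=\partial_s\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}\ell\Tr(A_s^\ell-E^\ell).
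\]
So $\sum_\ell\frac{(-1)^{\ell-1}}\ell\Tr(A^\ell-E^\ell)$ is a continuous logarithm
of $D$ along this circle. As $E$ takes the same value at both ends, the integral
over the circle is $-2\pi i\,\theta(\Lambda)$. This proves \eqref{eq:finite}.
\end{proof}

\begin{thm}[Levinson's theorem]\label{thm:main}
Let $n\ge1$ and let $V\in C_c^\infty(\R^n)$ be real. Then $\Tr(S^*S')-p_n$ is
integrable on $(0,\infty)$, and
\[
-N=\Index(W_-)=\frac1{2\pi i}\int_0^\infty\big(\Tr(S(\lambda)^*S'(\lambda))
-p_n(\lambda)\big)\d\lambda-\beta_n(V)+N_{res},
\]
with $N_{res}$, $p_n$ and $\beta_n(V)$ as in Definitions \ref{def:res} and
\ref{def:P}.
\end{thm}

\begin{proof}
The first equality follows from Theorem \ref{thm:standard}(i), since $N<\infty$.
The function $p_n$ is integrable near zero, and
$\int_0^\Lambda p_n=P_n(\Lambda)-2\pi i\beta_n(V)$. So \eqref{eq:finite} becomes
\[
\frac1{2\pi i}\int_0^\Lambda\big(\Tr(S^*S')-p_n\big)\d\lambda
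=-N-N_{res}+\beta_n(V)-\mathcal R(\Lambda).
\]
Differentiating in $\Lambda$ shows that the integrand equals
$-2\pi i\mathcal R'(\lambda)$ for large $\lambda$. By Proposition
\ref{prop:high} it is integrable at infinity, and $\mathcal R(\Lambda)\to0$.
\end{proof}

In low dimensions only $a_1=-(4\pi)^{-n/2}\int V$ and
$a_2=\frac12(4\pi)^{-n/2}\int V^2$ occur. They give $p_1=p_2=0$,
$\beta_1=\beta_3=0$ and
\[
\beta_2=-\frac1{4\pi}\int V,\qquad p_3(\lambda)=-\frac{i}{4\pi\sqrt\lambda}\int V,\qquad
p_4=-\frac i{8\pi}\int V,\qquad\beta_4=\frac1{32\pi^2}\int V^2 .
\]

Finally, let $\xi$ be Kre\u{\i}n's spectral shift function for $(H,H_0)$,
normalised to vanish near $-\infty$. By \cite[Section 3]{Y1}, it is bounded on
$(-\infty,0)$ and continuous on $(0,\infty)$, and it satisfies
$\Det S=e^{-2\pi i\xi}$ and
$\Tr(e^{-tH}-e^{-tH_0})=-t\int e^{-t\lambda}\xi(\lambda)\d\lambda$.

\begin{cor}\label{cor:ssf}
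We have $\xi(0+)=-N-N_{res}$.
\end{cor}

\begin{proof}
Since $-2\pi i\xi'=\Tr(S^*S')$, Proposition \ref{prop:finite} shows that
$\xi(0+)$ exists and that $\xi=\theta+c$ on $[\Lambda_0,\infty)$, where
$c=\xi(0+)+N+N_{res}$. By Proposition \ref{prop:high}, as $t\downarrow0$,
\[
-t\int e^{-t\lambda}\xi(\lambda)\d\lambda=\sum_{1\le p\le n/2}a_p\,t^{p-\frac n2}-c+o(1).
\]
Comparison with \eqref{eq:aj} gives $c=0$.
\end{proof}

\begin{rmk}\label{rmk:compare}
We compare Theorem \ref{thm:main} with the statement in \cite[Theorem 5.10]{A}.

(a) For $n=2,4$ the resonance term is written there as $\Index(W_{res})$. The
operator $W_{res}$ is introduced in \cite[Theorem 2.17]{A}, with index equal to
the number of $p$-resonances if $n=2$ and of $s$-resonances if $n=4$. This number
is our $\nu$.

(b) Definition \ref{def:res} is the standard reading of
\cite[Definition 2.5]{A}: square-integrable solutions count as bound states, and
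for $n\ge3$ a resonance must decay. For $n=2$, \eqref{eq:far} shows that a
bounded solution tends to zero exactly when it lies in $L^q$ for some finite
$q>2$.

(c) For $n=1$ without a resonance, $N_{res}$ is printed there as $+\frac12$,
whereas the correct value is $-\frac12$. As an independent check, take $V\ge0$
with $V\not\equiv0$. There are then no eigenvalues and no resonances, and
$\xi\ge0$ by \cite[Section 3]{Y1}. This excludes $\xi(0+)=-\frac12$. In all other
cases the constants agree.
\end{rmk}

\end{document}
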